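\documentclass[onecolumn,amsmath,amssymb,prd]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ff}{\mathbf f}
\newcommand{\dd}{\mathbf d}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\nn}{\mathbf n}
\begin{document}

\title{Determination of pion and kaon fragmentation functions from spin asymmetries alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the double spin asymmetry $A_1^H(x,z)$ of semi-inclusive deep inelastic scattering determines every active quark, antiquark and gluon fragmentation function of the hadron $H$, up to one common constant. We assume that the unpolarized parton densities are known, that the true parton densities are generic, and that the quark fragmentation functions are positive, with one favored function exceeding an unfavored one. No polarized parton densities, multiplicities or functional form for the fragmentation functions are supplied. At next-to-leading order the result holds at finite coupling, for one target, one $Q^2$ and an arbitrarily small $(x,z)$ window. We give an explicit reconstruction whose error is linear in the error of the data. For several hadrons together we extend the uniqueness to all orders of the perturbation series, and the helicity densities are then determined too. The analysis is analytic, and no fit to data is performed.
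\end{abstract}
\maketitle

\section{Introduction}

Predictions for identified hadrons at high energy require fragmentation functions (FFs), which have to be taken from experiment. Single-inclusive $e^+e^-$ annihilation (SIA) constrains mainly sums of quark and antiquark FFs. Their separation relies on semi-inclusive deep inelastic scattering (SIDIS) and hadron collisions \cite{DSS}. Fits of pion and kaon FFs to SIA data and SIDIS multiplicities have reached next-to-next-to-leading order (NNLO) \cite{NNLOfits,HAPS}; see Ref.~\cite{review} for a review.

Soleymaninia, Khorramian, Moosavi Nejad and Arbabifar \cite{SKMA} separated quarks from antiquarks with SIDIS spin asymmetries instead. Their next-to-leading order (NLO) fit used a fixed functional form, flavor symmetry relations and SIA data. It also used the polarized parton distribution functions (PDFs) of Ref.~\cite{DSSV}, which had themselves been fitted to SIDIS asymmetries with other FFs. Ethier, Sato and Melnitchouk \cite{JAM} avoided this circularity by fitting parametrized FFs and polarized PDFs together, to SIA, inclusive and semi-inclusive data. Other helicity analyses usually take the FFs as input \cite{Nocera}.

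There are also model-independent results. Christova and Leader showed that unpolarized charge-difference cross sections fix non-singlet FFs at any order \cite{CL}. It is known that flavor-dependent FFs induce a $z$ dependence of the asymmetry \cite{HERMES05,HERMES19}, and that this can sharpen the extraction of helicity densities \cite{Pretz}. The uniqueness of QCD inference problems has recently been raised for PDFs \cite{Hanninen}. To our knowledge, it has not been established what the asymmetry itself determines when the polarized PDFs are unknown.

We answer this question here. A ratio $g_1^H/F_1^H$ cannot fix the overall normalization of the FFs. We prove that, for generic PDFs, it fixes everything else, including the $z$ shapes and the gluon FF, both of which drop out at leading order (LO). The functional form, the flavor relations and the polarized PDF input of Ref.~\cite{SKMA} can all be dispensed with, and SIA is needed for one number only.

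Two ingredients come from earlier work. The NLO coefficient functions are finite sums of products of functions of $x$ and of $z$, which was used in Ref.~\cite{MAPFF} to speed up computations. Recovering points from their images under unknown projections is the projective reconstruction problem of computer vision \cite{vision}. That problem motivates our argument, although we use none of its theorems.

The plan of the paper is the following. Section~\ref{sec:form} writes the asymmetry as a ratio of two scalar products. Section~\ref{sec:qcd} states our assumptions and eliminates the polarized PDFs. Section~\ref{sec:res} contains the results, and we conclude in Sec.~\ref{sec:con}. The genericity of our condition on the PDFs is proved in the Appendix.

\section{Theoretical formalism for fragmentation functions}
\label{sec:form}

\subsection{Spin asymmetry in semi-inclusive scattering}

We work at leading twist with massless partons, in the $\overline{\rm MS}$ scheme, at one scale $\mu=Q$, and put $a=\alpha_s(Q^2)/2\pi>0$. The label $q$ runs over $n$ quark and antiquark species, with $n=6$ for three flavors. Species whose PDFs are identified, such as $c=\bar c$, count as one, with their FFs averaged. All PDFs and FFs are continuous on $(0,1]$ and continuously differentiable on $(0,1)$. The observable is
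\begin{equation}
A(x,z)\equiv A_1^H=\frac{G}{F},\qquad G=2g_1^H,\qquad F=2F_1^H ,
\end{equation}
and $F\neq0$ wherever $A$ is used. At NLO,
\begin{equation}
F=\sum_q e_q^2\Big\{qD_q+a\big[q\otimes C_{qq}\otimes D_q+q\otimes C_{gq}\otimes D_g+g\otimes C_{qg}\otimes D_q\big]\Big\},
\label{F}
\end{equation}
where $(K\otimes\phi)(x)=\int_x^1 d\xi\,K(\xi)\phi(x/\xi)/\xi$. The same formula with $\Delta q$, $\Delta g$ and $\Delta C_{ij}$ gives $G$. We define the kernels $\delta(\xi)\equiv\delta(1-\xi)$, $p(\xi)=[1/(1-\xi)]_+$ and
\begin{align}
\ell_\pm&=(1+\xi^2)\Big[\frac{\ln(1-\xi)}{1-\xi}\Big]_+\pm\frac{1+\xi^2}{1-\xi}\ln\xi+1-\xi,\nonumber\\
k_q&=P_{gq}\ln[\xi(1-\xi)]+\xi, & P_{gq}&=\frac2\xi-2+\xi,\nonumber\\
k_g&=P_{qg}\ln\frac{1-\xi}{\xi}+2\xi(1-\xi), & P_{qg}&=\xi^2+(1-\xi)^2,\nonumber\\
\Delta k_g&=\Delta P_{qg}\ln\frac{1-\xi}{\xi}+2(1-\xi), & \Delta P_{qg}&=2\xi-1 .
\end{align}
The coefficient functions are \cite{FSV}
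\begin{align}
C_{qq}/C_F&=\delta(x)[\ell_+(z)-8\delta(z)]+\ell_-(x)\delta(z)+p(x)[2p(z)-1-z]-(1+x)p(z)+2(1+xz),\nonumber\\
C_{gq}/C_F&=\delta(x)k_q(z)+p(x)P_{gq}(z)+2(1+x-xz)-(1+x)/z,\nonumber\\
C_{qg}/T_R&=k_g(x)\delta(z)+P_{qg}(x)[p(z)+1/z-2],\nonumber\\
\Delta C_{qq}&=C_{qq}-2C_F(1-x)(1-z),\qquad \Delta C_{gq}=C_{gq}-2C_F(1-x)z ,
\label{C}
\end{align}
and $\Delta C_{qg}$ is $C_{qg}$ with $k_g\to\Delta k_g$ and $P_{qg}\to\Delta P_{qg}$.

\subsection{Separated form of the asymmetry}

We collect the coefficients of $\delta(x)$, $\ell_-(x)$, $p(x)$, $1$ and $x$ in Eq.~(\ref{C}). In the quark channels, polarization only interchanges the coefficients of $1$ and $x$. Therefore $F$ and $G$ contain the same functions of $z$, and at NLO
\begin{equation}
A(x,z)=\frac{\Delta\ff(x)\cdot\dd(z)}{\ff(x)\cdot\dd(z)},\qquad \dd=\dd^{(0)}+a\,\dd^{(1)} .
\label{sep}
\end{equation}
The vectors have $m=5n+2$ components. The only nonzero components of $\dd^{(0)}$ are $d^{(0)}_{q0}=D_q$. With $D_\Sigma=\sum_qe_q^2D_q$, the other vectors are
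\begin{equation}
\begin{array}{c|l|l|l}
 &\ff&\Delta\ff&\dd^{(1)}\\ \hline
q0&e_q^2\,q&e_q^2\,\Delta q&C_F[(\ell_+-8\delta)\otimes D_q+k_q\otimes D_g]\\
q1&e_q^2C_F\,\ell_-\otimes q&e_q^2C_F\,\ell_-\otimes\Delta q&D_q\\
q2&e_q^2C_F\,p\otimes q&e_q^2C_F\,p\otimes\Delta q&(2p-1-\xi)\otimes D_q+P_{gq}\otimes D_g\\
q3&e_q^2C_F\,1\otimes q&e_q^2C_F\,\xi\otimes\Delta q&(2-p)\otimes D_q+(2-1/\xi)\otimes D_g\\
q4&e_q^2C_F\,\xi\otimes q&e_q^2C_F\,1\otimes\Delta q&(2\xi-p)\otimes D_q+(2-2\xi-1/\xi)\otimes D_g\\
g1&T_R\,k_g\otimes g&T_R\,\Delta k_g\otimes\Delta g&D_\Sigma\\
g2&T_R\,P_{qg}\otimes g&T_R\,\Delta P_{qg}\otimes\Delta g&S\equiv(p+1/\xi-2)\otimes D_\Sigma
\end{array}
\label{table}
\end{equation}
We write $\dd[D]$ when the FFs need to be shown. For any vector $\vv$, let $U_q(\vv)=\frac14(2v_{q2}+3v_{q3}+v_{q4})$. In this combination the plus distributions cancel, and both kernels add up to one:
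\begin{equation}
U_q(\dd^{(1)})=\int_z^1\frac{dy}{y}\,[D_q(y)+D_g(y)] .
\label{U}
\end{equation}
Thus $\dd$ contains both the FFs and their integrals. This is why a ratio can fix their shape.

\subsection{Leading order}

At LO the asymmetry does not contain $D_g$, and it is unchanged by $D_q\to w(z)D_q$ for any nonvanishing function $w$. Integration over $z$ loses more. The four pion asymmetries of Ref.~\cite{SKMA} ($\pi^\pm$ on proton and deuteron) give, at each $x$, four linear equations for six helicity densities. They can be solved for any FFs that give a matrix of rank four. At LO such data constrain the FFs only through outside knowledge of the polarized PDFs.

The $z$ dependence changes this, as a simple example shows. Suppose that the pion has one favored and one unfavored FF, and let $r_b$ be the unfavored-to-favored ratio in the $z$ bin $b$. Then $A_{(b)}=(G_{\rm fav}+r_bG_{\rm unf})/[F_{\rm fav}(1+\lambda r_b)]$, where $\lambda=F_{\rm unf}/F_{\rm fav}$ is known. For $\pi^+$ from a proton, $\lambda=(4\bar u+d+s+\bar s)/(4u+\bar d)$. If the $r_b$ are distinct and $G_{\rm unf}\ne\lambda G_{\rm fav}$, then
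\begin{equation}
\frac{A_{(1)}-A_{(3)}}{A_{(2)}-A_{(3)}}=\frac{r_1-r_3}{r_2-r_3}\;\frac{1+\lambda r_2}{1+\lambda r_1}.
\label{mobius}
\end{equation}
The polarized PDFs have cancelled. Three values of $\lambda$ fix this fractional linear function. Its pole gives $r_1$, its zero gives $r_2$, and its value at $\lambda=0$ gives $r_3$. The next section generalizes this cancellation.

\section{QCD analysis \& parametrization}
\label{sec:qcd}

The asymmetry is given for $x\in I=(x_{\min},x_{\max})$ and $z\in J=(z_{\min},z_{\max})$, with $x_{\min},z_{\min}>0$.

\subsection{Fragmentation functions}

We do not parametrize the FFs. We assume only the following about the true ones.

\medskip\noindent
(D) On $(z_{\min},1)$ all $D_q$ are positive, and $D_-\equiv D_{\rm fav}-D_{\rm unf}>0$ for some pair of species.
\medskip

\noindent For $\pi^+$ one may take $D_-=D_u-D_{\bar u}$. A subscript ``$-$'' on $U$ or on a vector component denotes the same difference. By Eq.~(\ref{U}), $U_-(\dd^{(1)})=\int_z^1D_-\,dy/y>0$.

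\begin{lemma}
\label{lem:turn}
Under (D), the direction of the NLO vector $\dd(z)$ is not constant on any subinterval of $J$.
\end{lemma}

\noindent{\it Proof.} Suppose that it is constant on $(z',z'')$. There $D_-$ is a positive constant $\kappa$ times $\int_z^1D_-\,dy/y$, so $D_-=cz^{-\kappa}$ with $c>0$. Also $p\otimes D_-=2U_-(\dd^{(1)})-d^{(1)}_{-,3}$ is a multiple of $z^{-\kappa}$ there.

Extend $D_-$ by zero for $y>1$. Then
\begin{equation}
(p\otimes D_-)(z)=\int_0^1\frac{d\xi}{1-\xi}\Big[\frac{D_-(z/\xi)}{\xi}-D_-(z)\Big].
\end{equation}
Applied to the function $cy^{-\kappa}$ on $(0,\infty)$, this integral converges and is a multiple of $z^{-\kappa}$. The difference $E(y)=D_-(y)-cy^{-\kappa}$ vanishes on $(z',z'')$, so on that interval
\begin{equation}
\int_{z''}^\infty\frac{E(y)\,dy}{y-z}=c'z^{-\kappa}.
\end{equation}
The left side is analytic off $[z'',\infty)$, in particular at $z=0$. Hence $c'=0$, and the jump across the cut gives $E=0$ for $y>z''$. This contradicts $E=-cy^{-\kappa}$ for $y>1$. \hfill$\square$

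\begin{lemma}
\label{lem:w}
Assume (D), and let $E_q,E_g$ be any functions of the stated smoothness. Suppose that the components $q1,\dots,q4$ of $\dd^{(1)}[E]$ equal $w(z)$ times those of $\dd^{(1)}[D]$ on $J$. Then $w$ is constant, and $E_q=wD_q$ and $E_g=wD_g$ on $J$.
\end{lemma}

\noindent{\it Proof.} The components $q1$ give $E_q=wD_q$, so $w$ is differentiable. Equation~(\ref{U}) gives $\int_z^1E_-\,dy/y=w\int_z^1D_-\,dy/y$. Differentiating and using $E_-=wD_-$, we find $w'\int_z^1D_-\,dy/y=0$, so $w'=0$. The derivative of Eq.~(\ref{U}) then gives $E_q+E_g=w(D_q+D_g)$. \hfill$\square$

\subsection{Parton densities}

Some condition on the true PDFs is necessary, since an unpolarized target has $A=0$ whatever the FFs are. Call a constant vector $\dd$ \emph{admissible} in either of two cases:
\begin{itemize}
\item NLO type: all $d_{q1}$ and $d_{g1}$ are positive;
\item LO type: all $d_{q0}$ are positive and the other components vanish.
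\end{itemize}
Under (D), $\dd(z)$ and $\dd^{(0)}(z)$ are admissible. We call the PDFs \emph{regular} on $I$ if the components of $\ff$ are linearly independent on $I$, so are those of $\Delta\ff$, and the following holds.

\medskip\noindent
(R) Let $\dd_0,\dots,\dd_s$, with $s\le2m$, be admissible and pairwise non-parallel. If constant vectors $\uu_b$ satisfy
\begin{equation}
\sum_{b=0}^s\frac{\Delta\ff(x)\cdot\dd_b}{\ff(x)\cdot\dd_b}\;\ff(x)\cdot\uu_b=0\qquad(x\in I),
\label{R}
\end{equation}
with denominators cleared, then each $\uu_b$ is a multiple of $\dd_b$.
\medskip

\noindent In words, the poles of the different terms in Eq.~(\ref{R}) cannot cancel one another. Regularity does not involve the FFs. The next lemma, proved in the Appendix, shows that it is generic, both among all PDFs and within the usual parametrization.

\begin{lemma}
\label{lem:gen}
(a) The regular PDFs contain an open dense set, with respect to perturbations in the $C^1$ norm on $[x_{\min},1]$.

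(b) Let $\phi_0=g$ and $q=\sum_{i=1}^nM_{qi}\phi_i$, where $M$ is invertible with non-negative entries, as for $u=u_v+\bar u$. Let
\begin{equation}
\phi_i=x^{\alpha_i}(1-x)^{\beta_i}R_i(\sqrt x),\qquad\beta_i>0,
\label{param}
\end{equation}
with nonzero polynomials $R_i$. Let the polarized PDFs have the same form, with their own parameters $\Delta\alpha_i$, $\Delta\beta_i$, $\Delta R_i$. The PDFs are regular on every interval if
\begin{itemize}
\item[(i)] the numbers $1$, $\beta_i$, $\Delta\beta_i$ are linearly independent over the rationals;
\item[(ii)] none of $2\alpha_0$, $2\alpha_1$, $2\alpha_2$, $2(\alpha_1-\alpha_2)$ is an integer;
\item[(iii)] the analytically continued Mellin moments $\tilde\phi_0(0)$, $\tilde\phi_1(0)$, $\tilde\phi_1(-1)$, $\tilde\phi_1(-2)$ are nonzero.
\end{itemize}
These conditions hold for almost all values of the parameters.
\end{lemma}

\subsection{Elimination of the polarized densities}

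Whatever the polarized PDFs are, the numerator of Eq.~(\ref{sep}) lies in a space of functions of $x$ of dimension at most $m$. This is all that we need to know about a competing solution.

\begin{lemma}
\label{lem:key}
Let the PDFs be regular. Let $\dd(z)$ be continuous and admissible on $J$, with a direction that is constant on no subinterval, and let $A=\Delta\ff\cdot\dd/\ff\cdot\dd$. Let $\vv(z)$ be continuous. If the functions $x\mapsto A(x,z)\,\ff(x)\cdot\vv(z)$, $z\in J$, span a space of dimension at most $2m$, then $\vv(z)$ is a multiple of $\dd(z)$ for every $z\in J$.
\end{lemma}

\noindent{\it Proof.} The set where $\vv$ is not a multiple of $\dd$ is open. If it is not empty, it contains an interval, on which $\dd$ takes infinitely many directions by continuity. Choose $z_0,\dots,z_{2m}$ in this interval with pairwise non-parallel $\dd(z_b)$. The corresponding $2m+1$ functions of $x$ obey a linear relation with coefficients $c_b$, not all zero. This relation is Eq.~(\ref{R}) with $\uu_b=c_b\vv(z_b)$. By (R), $\vv(z_b)$ is a multiple of $\dd(z_b)$ whenever $c_b\ne0$, a contradiction. \hfill$\square$

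\section{Results}
\label{sec:res}

\subsection{Fragmentation functions at NLO}

\begin{theorem}
\label{th:nlo}
Work at NLO with any $a>0$. Let the true FFs satisfy (D), and let the true PDFs be regular on $I$. Let $D'$ and $\Delta q',\Delta g'$ be any other FFs and polarized PDFs which, with the same unpolarized PDFs, give the same asymmetry on $I\times J$. Then there is one constant $c\neq0$ such that
\begin{equation}
D'_q(z)=c\,D_q(z)\ \ \text{for all }q,\qquad D'_g(z)=c\,D_g(z),\qquad z_{\min}<z<1 .
\end{equation}
\end{theorem}

\noindent The competing functions need not be positive or generic. The conclusion extends beyond the measured window, and the constant $c$ cannot be removed.

\medskip\noindent{\it Proof.} Equality of the asymmetries reads $A\,\ff\cdot\dd[D']=\Delta\ff'\cdot\dd[D']$. The right side lies in the span of the $m$ components of $\Delta\ff'$. Lemmas~\ref{lem:turn} and \ref{lem:key} give $\dd[D']=w(z)\dd[D]$ on $J$. Lemma~\ref{lem:w} then gives $w=c$ and $D'=cD$ on $J$. We have $c\ne0$ because $F[D']\neq0$.

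It remains to treat $z>z_{\max}$. Put $E=D'-cD$, so that $E=0$ and $\dd[E]=0$ on $J$. For $z\in J$ the component $q3$ gives
\begin{equation}
\int_{z_{\max}}^1\frac{E_q(y)\,dy}{y-z}=\int_{z_{\max}}^1\frac{dy}{y}\Big[2E_q+\Big(2-\frac yz\Big)E_g\Big]=c_1+\frac{c_2}{z}.
\end{equation}
The left side is analytic off $[z_{\max},1]$ and vanishes at infinity. Hence $c_1=c_2=0$, and the jump across the cut gives $E_q=0$.

The component $q0$ now gives $\int_{z_{\max}}^1k_q(z/y)E_g(y)\,dy/y=0$ on $J$. We continue this identity to $z\pm i0$, with $z_{\max}<z<1$. Only $\ln(1-z/y)$ has a jump, and it does so for $y<z$. Therefore
\begin{equation}
\int_{z_{\max}}^z\frac{dy}{y}\,P_{gq}(z/y)\,E_g(y)=0 .
\end{equation}
Since $P_{gq}(1)=1$, one derivative turns this into a homogeneous Volterra equation of the second kind. Its only solution is $E_g=0$. \hfill$\square$

\subsection{Reconstruction and its uncertainty}

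We keep the assumptions of Theorem~\ref{th:nlo}. For up to $m+1$ points $z_b\in J$, consider the linear equations
\begin{equation}
\sum_bA(x,z_b)\,\ff(x)\cdot\uu_b=0\qquad(x\in I)
\label{lin}
\end{equation}
for constant vectors $\uu_b$. Their coefficients contain only the measured asymmetry and the unpolarized PDFs. For a given $z\in J$ we proceed in three steps.
\begin{enumerate}
\item Among the points whose asymmetry, as a function of $x$, differs from $A(\cdot,z)$, choose a maximal set $z_1,\dots,z_s$ for which Eq.~(\ref{lin}) has only the zero solution.
\item Add the point $z_0=z$ and take a nonzero solution of Eq.~(\ref{lin}).
\item Put $\nn(z)=\uu_0/U_-(\uu_0)$.
\end{enumerate}

\begin{theorem}
\label{th:rec}
The vector $\nn(z)$ is well defined. For any $z_*\in J$ and any $q$, the FFs on $J$ are
\begin{align}
\Phi(z)&=\exp\Big[-\int_{z_*}^z\frac{dy}{y}\,n_{-,1}(y)\Big],\nonumber\\
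D_q(z)&=c\,\Phi(z)\,n_{q1}(z),\nonumber\\
D_g(z)&=-c\,z\frac{d}{dz}\big[\Phi(z)\,U_q(\nn(z))\big]-D_q(z),
\label{rec}
\end{align}
where $c=\int_{z_*}^1D_-\,dy/y$. On a compact interval $J_0\subset J$ containing $z_*$, finitely many values of $x$ suffice. If $A$ and $\ff$ at these $x$ are known with errors at most $\epsilon$, and $\epsilon$ is small enough, then the errors of $D_q/c$ and of the bin integrals $\int D_g\,dy/(cy)$ are at most $C\epsilon$, uniformly on $J_0$.
\end{theorem}

\noindent{\it Proof.} If the $\dd(z_b)$ are pairwise non-parallel, (R) shows that every solution of Eq.~(\ref{lin}) has the form $\uu_b=c_b\dd(z_b)$. The equation then becomes $\Delta\ff\cdot\sum_bc_b\dd(z_b)=0$, that is,
\begin{equation}
\sum_bc_b\,\dd(z_b)=0 .
\label{dep}
\end{equation}
If two of the vectors are parallel, their asymmetries coincide, and every choice $\uu_b=-\uu_{b'}$ with the other vectors zero is a solution. Conversely, if two asymmetries coincide, these solutions exist, and (R) forces the two vectors to be parallel. Thus Eq.~(\ref{lin}) has only the zero solution exactly when the $\dd(z_b)$ are linearly independent.

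By Lemma~\ref{lem:turn}, the points allowed in step 1 are dense in $J$. Hence $\dd(z_1),\dots,\dd(z_s)$ form a basis of the span of all the $\dd(z')$. In step 2, Eq.~(\ref{dep}) has a one-dimensional space of solutions, with $c_0\ne0$. Therefore $\nn=\dd/U_-(\dd)$. In particular, $n_{-,1}=D_-/\int_z^1D_-\,dy/y$, which integrates to $c\,\Phi=\int_z^1D_-\,dy/y$. Equation~(\ref{rec}) follows from Eqs.~(\ref{table}) and (\ref{U}).

The system in step 2 has $m(s+1)$ unknowns and rank $m(s+1)-1$. Choose that many values of $x$ at which this rank is attained. The solution is then the vector of signed maximal minors. So $\nn(z)$ is a rational function of finitely many values of $A$ and $\ff$, with a nonzero denominator. The same choices work in a neighborhood of $z$, and finitely many neighborhoods cover $J_0$. The error of $\nn$ is therefore $O(\epsilon)$ uniformly. So are the errors of $\Phi$, of $D_q/c$ and of the integrated form of the last line of Eq.~(\ref{rec}), none of which contains a derivative. \hfill$\square$

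\medskip
The reconstruction needs no minimization and no data outside the window. It does not even use the value of $\alpha_s$, which cancels in the components of $\nn$ that enter Eq.~(\ref{rec}).

\subsection{Higher orders}

The coefficient functions are known at NNLO \cite{NNLO}, and N$^3$LO predictions have appeared \cite{N3LO}. Beyond NLO they do not separate as in Eq.~(\ref{sep}). We use only two of their properties. The structure function $F[D]$ is linear in the FFs, and $G[\Delta f,D]$ is bilinear in the polarized PDFs $\Delta f$ and the FFs. Also, both involve these functions only at arguments above $x$ and $z$. We write $F=\sum_ja^jF^{(j)}$, and similarly for $G$ and $A$, and assume that the convolutions exist.

We now take $x_{\max}=z_{\max}=1$ and a finite set of hadrons $H$, each satisfying (D) and $F^{(0)}>0$. We add one assumption.

\medskip\noindent
(D$'$) For each hadron, $D_{\rm unf}/D_{\rm fav}$ is constant on no subinterval of $J$. The $n+1$ functions $D_q^H(z)$ and $S^H(z)$ are linearly independent as functions of the pair $(H,z)$.
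\medskip

\noindent The NLO input FFs of Ref.~\cite{SKMA} for $\pi^\pm$ and $K^\pm$ satisfy (D$'$) with $n=6$. Each is $(1-z)^\beta$ times a function analytic at $z=1$, and for each hadron the distinct FFs have distinct exponents. Thus $S^H$ contains a term $D_\Sigma\ln(1-z)$ that no $D_q^H$ can cancel. In a relation $\sum_qc_qD_q^H=0$, the kaons give $c_u=c_{\bar s}=c_{\bar u}=c_s=0$, and the pions then give $c_{\bar d}=c_d=0$.

\begin{theorem}
\label{th:all}
Assume (D), (D$'$) and regular PDFs. Let $D'^H$ and $\Delta f'$ be formal power series in $a$, with $F[D'^H]$ nonzero at LO, which reproduce the asymmetries on $I\times J$ to all orders. Then $D'^H=c^H(a)D^H$ on $J$ for all partons, with $z$-independent series $c^H(a)$. Moreover, $\Delta q'=\Delta q$ for all $q$ and $\Delta g'=\Delta g$ on $I$.
\end{theorem}

\noindent{\it Proof.} We use induction on $k\ge0$ and suppress the label $H$. Suppose that, on $J$ and $I$ respectively,
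\begin{equation}
D'-D=a^k(E+a\bar E+\dots),\qquad \Delta f'-\Delta f=a^k(\eta+a\bar\eta+\dots).
\end{equation}
Let $D'_0$ be the leading coefficient of $D'$. It equals $D+E$ if $k=0$, and $D$ otherwise. Equality of the asymmetries is equivalent to
\begin{equation}
G[\Delta f,D'-D]+G[\Delta f'-\Delta f,D']=A\,F[D'-D].
\label{diff}
\end{equation}

At order $a^k$ this reads
\begin{equation}
\Delta\ff\cdot\dd^{(0)}[E]+G^{(0)}[\eta,D'_0]=A^{(0)}\,\ff\cdot\dd^{(0)}[E].
\label{ok}
\end{equation}
The left side lies in the span of the $2n$ functions $\Delta q$ and $\eta_q$. Lemma~\ref{lem:key}, applied to $\dd^{(0)}[D]$, gives $E_q=w(z)D_q$. The first and last terms of Eq.~(\ref{ok}) then cancel, so $G^{(0)}[\eta,D'_0]=0$. The quark components of $D'_0$ are a common nonvanishing multiple of the $D_q$. Hence $\sum_qe_q^2\eta_q(x)D_q^H(z)=0$ for all $H$ and $z$, and (D$'$) gives $\eta_q=0$.

At order $a^{k+1}$ we use
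\begin{equation}
A^{(1)}F^{(0)}[E]=wA^{(1)}F^{(0)}[D]=w\big(G^{(1)}[\Delta f,D]-A^{(0)}F^{(1)}[D]\big).
\end{equation}
With $\vv=\dd^{(0)}[\bar E]+\dd^{(1)}[E]-w\,\dd^{(1)}[D]$, Eq.~(\ref{diff}) becomes
\begin{equation}
\Delta\ff\cdot\vv+G^{(0)}[\bar\eta,D'_0]+G^{(1)}[\eta,D'_0]=A^{(0)}\,\ff\cdot\vv .
\label{ok1}
\end{equation}
Only $\eta_g$ contributes to the third term, so the left side lies in a space of dimension at most $m+n+2\le2m$. By Lemma~\ref{lem:key}, $\vv$ is a multiple of $\dd^{(0)}[D]$. Its components $q1,\dots,q4$ therefore vanish. Lemma~\ref{lem:w} shows that $w$ is constant and that $E_g=wD_g$.

The first and last terms of Eq.~(\ref{ok1}) cancel as before, and we are left with
\begin{equation}
\sum_qe_q^2\big[\bar\eta_q+T_R\,\Delta k_g\otimes\eta_g\big](x)\,D_q^H(z)+T_R\,(\Delta P_{qg}\otimes\eta_g)(x)\,S^H(z)=0 .
\end{equation}
By (D$'$), $\Delta P_{qg}\otimes\eta_g=0$ on $I$. Since $\Delta P_{qg}(1)=1$, one derivative again gives a homogeneous Volterra equation, and $\eta_g=0$.

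Finally, we divide each $D'^H$ by $1+a^kw^H$. This leaves the asymmetries unchanged and raises $k$ by one. \hfill$\square$

\subsection{Neighborhood of the minimum and Hessian matrix}

The last proof also gives a statement at finite coupling. Consider a fit of the asymmetries at any fixed order from NLO upward, with finitely many parameters $\theta$ for the FFs and polarized PDFs at the scale $Q$. We measure $\theta$ from the true values. Suppose that the normalizations are fixed and that no parameter is redundant. Precisely, the first-order variation $(E,\eta)$ produced by a nonzero $\theta$ never has both $\eta=0$ on $I$ and $E^H=c^HD^H$ on $J$ for all $H$, with constant $c^H$.

\begin{theorem}
\label{th:hess}
Under the assumptions of Theorem~\ref{th:all}, one can choose as many data points as there are parameters so that, for data equal to the true asymmetries, the Hessian of $\chi^2$ at $\theta=0$ is positive definite for all but finitely many $a$. Let $\mathcal N$ be the space of directions with $\eta_q=0$ and $E_q^H=w^H(z)D_q^H$ for some functions $w^H$. As $a\to0$ with fixed experimental errors, exactly $\dim\mathcal N$ eigenvalues are of order $a^2$, and the others are of order one.
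\end{theorem}

\noindent{\it Proof.} The derivative of the asymmetries is
\begin{equation}
\mathcal J(a)\theta=\frac{G[\Delta f,E]+G[\eta,D]-AF[E]}{F}=(\mathcal J_0+a\mathcal J_1+\dots)\theta .
\end{equation}
The equations $\mathcal J_0\theta=0$ and $\mathcal J_0\bar\theta+\mathcal J_1\theta=0$ are Eqs.~(\ref{ok}) and (\ref{ok1}) with $D'_0=D$. By the previous proof, the first is equivalent to $\theta\in\mathcal N$, and the two together imply $\theta=0$.

Split $\theta=\theta_\perp+\theta_\parallel$, with $\theta_\parallel\in\mathcal N$ and $\theta_\perp$ orthogonal to $\mathcal N$. As $a\to0$,
\begin{equation}
\mathcal J(a)\,(\theta_\perp+\theta_\parallel/a)\to\mathcal J_0\theta_\perp+\mathcal J_1\theta_\parallel ,
\end{equation}
and we have just shown that the limiting map is injective. Choose data points on which it is an invertible square matrix. On these points $\det\mathcal J(a)$ is a nonzero rational function of $a$, so it has finitely many zeros. For small $a$, $|\mathcal J\theta|^2$ is bounded above and below by positive multiples of $|\theta_\perp|^2+a^2|\theta_\parallel|^2$. The Hessian is $\mathcal J^TV^{-1}\mathcal J$, where $V$ is the covariance matrix of the data, and the min-max principle gives the eigenvalue count. \hfill$\square$

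\medskip
The common $z$ shape of the FFs, the gluon FF and $\Delta g$ are thus determined with errors larger by a factor of order $1/\alpha_s$.

\subsection{Normalization and top-quark decay}

Timelike evolution is linear, and it involves the FFs only at larger $z$. Theorem~\ref{th:nlo} therefore fixes them, up to $c$, for $z>z_{\min}$ at every scale with the same active flavors. One nonzero SIA cross section in this range fixes $c$.

The energy spectrum of pions or kaons in top-quark decay is a convolution of $D_b$ and $D_g$ with perturbative kernels \cite{KKM,SKMA}. If the $b$ quark is among the active species at the scale $Q$, the asymmetry alone determines the shape of this spectrum for scaled energies above $z_{\min}$.

\section{Conclusions}
\label{sec:con}

We have shown that, for generic parton densities, the SIDIS double spin asymmetry determines all active FFs up to one constant without any input on the polarized PDFs. The $z$ dependence eliminates the helicity densities, and the NLO corrections reduce the arbitrary function $w(z)$ of the parton model to a constant. At NLO the determination is global, explicit and stable. Beyond NLO it holds globally order by order. It also holds locally at finite coupling, for any non-redundant finite parametrization and all but finitely many values of $\alpha_s$.

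These results concern the information contained in the observable. We have not produced a new FF set, and we do not claim smaller uncertainties than those of present global fits. The constant $C$ of Theorem~\ref{th:rec} has not been estimated and may be very large: with three flavors, the linear system can have about a thousand unknowns. Power corrections are neglected, and the measured lepton asymmetry is assumed to have been converted to $g_1^H/F_1^H$. The HERMES data binned in $x$ and $z$ show no significant $z$ dependence \cite{HERMES19}, so they are not precise enough for the reconstruction. Equation~(\ref{mobius}), which needs only three bins in each variable, is the natural first application to more precise data.

\section*{Appendix: Proof of Lemma~\ref{lem:gen}}

\subsection*{Part (a)}

Let $\mathcal P$ be the finite-dimensional space of polynomials in $(X,Y)\in\mathbb R^m\times\mathbb R^m$ that are homogeneous of degree $2m+1$ in $X$ and of degree one in $Y$. Suppose that no nonzero element of $\mathcal P$ vanishes on the curve $(\ff(x),\Delta\ff(x))$, $x\in I$. Multiplying by monomials, we see that the same is true in lower degrees. This gives the two linear independence conditions. It also turns Eq.~(\ref{R}) into the polynomial identity
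\begin{equation}
\sum_b(Y\cdot\dd_b)(X\cdot\uu_b)\prod_{b'\ne b}(X\cdot\dd_{b'})=0 .
\end{equation}
The prime $X\cdot\dd_b$ must divide the term with index $b$. It divides neither $Y\cdot\dd_b$ nor any other $X\cdot\dd_{b'}$, so it divides $X\cdot\uu_b$. This proves (R).

The supposition holds if the determinant formed by evaluating a basis of $\mathcal P$ at some points $x_1<\dots<x_{\dim\mathcal P}$ of $I$ is nonzero. This is an open condition, and it remains to show that it is dense.

The functionals $\phi\mapsto(K\otimes\phi)(x_j)$, with $K\in\{\delta,\ell_-,p,1,\xi\}$, are linearly independent on smooth functions of compact support in $(0,1)$. Indeed, test a linear relation on functions supported below $x_2$. Only the terms with $j=1$ contribute. The kernels are independent and analytic on $(0,1)$, so these terms vanish, and we repeat the argument for $j=2,3,\dots$. The gluon kernels are treated in the same way.

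We can therefore find smooth densities whose vectors $(\ff,\Delta\ff)$ take any prescribed values at the $x_j$, in particular values with a nonzero determinant. Add $\epsilon$ times these densities to the given PDFs. The determinant becomes a polynomial in $\epsilon$ with a nonzero leading coefficient, so it is nonzero for all small $\epsilon\neq0$.

\subsection*{Part (b)}

Write $\ff\cdot\uu=\sum_{i=0}^nK_i[\uu]\otimes\phi_i$. For $i\ge1$, $K_i[\uu]$ is a combination of $\delta,\ell_-,p,1,\xi$, and $K_0[\uu]$ is a combination of $k_g$ and $P_{qg}$. These kernels determine $\uu$. All the convolutions are analytic on $(0,1)$, so an identity on $I$ can be examined at either endpoint.

{\it Behavior at $x=1$.} Put $t=1-x$ and $L=\ln t$. For $j=0,1$,
\begin{equation}
\int_x^1d\xi\,\Big[\frac{\ln^j(1-\xi)}{1-\xi}\Big]_+\chi(\xi)=\chi(1)\frac{L^{j+1}}{j+1}+\int_0^1\frac{d\sigma}{\sigma}\,(L+\ln\sigma)^j\,[\chi(1-t\sigma)-\chi(1)] .
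\end{equation}
At $\xi=1-t\sigma$, the function $\phi_i(x/\xi)$ equals $t^{\beta_i}(1-\sigma)^{\beta_i}$ times a function analytic in $t$. Hence $K\otimes\phi_i$ is $t^{\beta_i}$ times a polynomial in $L$ with analytic coefficients. Differentiating with respect to $L$ at fixed $t$, we find
\begin{equation}
\partial_L(\ell_-\otimes\phi)=(2p-1-\xi)\otimes\phi,\qquad
\partial_L(p\otimes\phi)=\phi,\qquad
\partial_L(k_g\otimes g)=P_{qg}\otimes g .
\label{dL}
\end{equation}
The kernels $\delta$, $1$, $\xi$ and $P_{qg}$ produce no $L$.

{\it Behavior at $x=0$.} Let $K=\sum_{j\ge0}(\kappa_j+\kappa_j'\ln\xi)\xi^j$ near $\xi=0$, and let $2\alpha_i$ not be an integer. The poles of the Mellin transform give the asymptotic expansion of $K\otimes\phi_i$ in two parts. The first is $x^{\alpha_i}$ times a series in $\sqrt x$, without logarithms. The second has integer powers of $x$. Its logarithmic terms are $\ln x\sum_j\kappa'_j\tilde\phi_i(-j)x^j$, and if all $\kappa'_j$ vanish it equals $\sum_j\kappa_j\tilde\phi_i(-j)x^j$. Among the unpolarized kernels only $\ell_-$ and $k_g$ have logarithms, and both have $\kappa'_0=-1$.

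{\it Reduction.} Let $\mathcal M$ be the field of germs meromorphic at $t=0$. By (i), the functions $L$, $t^{\beta_i}$ and $t^{\Delta\beta_i}$ are algebraically independent over $\mathcal M$. Indeed, continuation around $t=0$ multiplies different monomials in the powers by different phases, and it shifts $L$ by $2\pi i$.

Thus $\ff\cdot\uu$ is a linear form in the variables $t^{\beta_i}$ over the field $\mathcal M(L)$, and $\Delta\ff\cdot\uu$ is a linear form in the $t^{\Delta\beta_i}$. If either vanishes, each convolution in it vanishes, and a Mellin transform gives $\uu=0$. This proves the linear independence conditions.

In Eq.~(\ref{R}) with denominators cleared, the prime $\ff\cdot\dd_b$ must now divide either $\ff\cdot\uu_b$ or some other $\ff\cdot\dd_{b'}$. So (R) follows from this claim: if $\dd$ is admissible and
\begin{equation}
K_i[\uu]\otimes\phi_i=\rho\;K_i[\dd]\otimes\phi_i\qquad(i=0,\dots,n)
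\label{rho}
\end{equation}
with $\rho\in\mathcal M(L)$, then $\rho$ is constant. For then $\uu=\rho\,\dd$, which excludes the second alternative and gives the conclusion in the first.

{\it The claim for NLO type.} Let $\Lambda=(k_g\otimes g)/(P_{qg}\otimes g)$, so that $\partial_L\Lambda=1$. Subtracting a multiple of $\dd$ from $\uu$ shifts $\rho$ by a constant, so we may assume $u_{g1}=0$. If also $u_{g2}=0$, Eq.~(\ref{rho}) with $i=0$ gives $\rho=0$. Otherwise we can rescale $\uu$ so that $\rho=1/(\Lambda+c_0)$, with constant $c_0$. Then
\begin{equation}
(\Lambda+c_0)\,K_1[\uu]\otimes\phi_1=K_1[\dd]\otimes\phi_1 .
\label{Lam}
\end{equation}
The coefficient $h$ of $\ell_-$ in $K_1[\dd]$ is positive, so the right side has leading term $h\phi_1L^2$. Therefore $K_1[\uu]$ does not contain $\ell_-$, and $\partial_L(K_1[\uu]\otimes\phi_1)=h\phi_1$. Applying $\partial_L$ to Eq.~(\ref{Lam}) and using Eq.~(\ref{dL}), we obtain $\Lambda\phi_1=K'\otimes\phi_1$, where $K'$ is a combination of $\delta,p,1,\xi$. That is,
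\begin{equation}
\phi_1\,(k_g\otimes g)=(P_{qg}\otimes g)\,(K'\otimes\phi_1).
\end{equation}
As $x\to0$, the right side has no logarithm. The left side contains $-\phi_1[\tilde\phi_0(0)+O(x)]\ln x$, which is nonzero by (iii). This case is therefore impossible.

{\it The claim for LO type.} Here $K_i[\dd]=h_i\delta$ with $h_i>0$ for $i\geq1$, so
\begin{equation}
\rho=\frac{K_1[\uu]\otimes\phi_1}{h_1\phi_1}=\frac{K_2[\uu]\otimes\phi_2}{h_2\phi_2}.
\end{equation}
At small $x$, the integer-power part of $K_1[\uu]\otimes\phi_1$ produces exponents in $-\alpha_1+\frac12\mathbb Z$. By (ii), these occur nowhere else in the equation, so that part vanishes. By (iii), $K_1[\uu]$ does not contain $\ell_-$, and $\kappa_0=\kappa_1=\kappa_2=0$. These three conditions remove $p$, $1$ and $\xi$. Thus $K_1[\uu]$ is a multiple of $\delta$, and $\rho$ is constant.

Finally, each of (i)--(iii) excludes at most countably many zero sets of nonzero meromorphic functions of the parameters. The excluded set has measure zero. \hfill$\square$

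\end{document}
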